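\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\mm{\mathfrak{m}}

\title[Self-maps of pseudo-Mordellic varieties]{A direct proof of finiteness for self-maps of pseudo-Mordellic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

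\begin{abstract}
As predicted by Lang-Vojta's conjecture, a proper pseudo-Mordellic variety has only finitely many dominant rational self-maps. Javanpeykar and Xie deduced this from Amerik's theorem, which rests on Hrushovski's twisted Lang-Weil estimate, and from quasi-minimal models, which rest on the minimal model program. We give a short proof which quotes none of these results. A trace computation in linear algebra replaces Hrushovski's theorem, and a convexity argument for divisors replaces the minimal model program. Beyond standard foundations, we use only that the canonical class of a non-uniruled variety is pseudo-effective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A variety with few rational points is expected to have few symmetries. Javanpeykar and Xie \cite{JX} confirmed this expectation for dominant rational self-maps. The purpose of this paper is to prove their theorem, in full generality, by simpler means.

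\subsection{Pseudo-Mordellic varieties}
Fix an algebraically closed field $k$ of characteristic zero. One calls a proper variety $X$ over $k$ \emph{pseudo-Mordellic} if some closed subset $\Delta\subsetneq X$ has the following property: whenever $\mathcal X$ is a model of $X$ over a finitely generated subfield $K\subset k$, all but finitely many points of $\mathcal X(K)$ lie in $\Delta$.

According to Lang-Vojta's conjecture \cite{Lang}, these are exactly the proper varieties of general type; see \cite{JBook} for a survey. Since a variety of general type has finitely many dominant rational self-maps \cite[\S11]{Iitaka}, the conjecture predicts the following statement, which is \cite[Main Result I]{JX}.

\begin{theorem}[Javanpeykar-Xie]\label{thm:main}
A proper integral pseudo-Mordellic variety $X$ over $k$ admits only finitely many dominant rational maps $X\dashrightarrow X$ over $k$.
\end{theorem}

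\subsection{Ingredients of the proof}
Like \cite{JX}, we first show that each self-map has finite order, and then that there are finitely many of them. These two steps correspond to the next two theorems, both of which are proved below.

Let $f$ be a dominant rational self-map of an integral variety $V$. The orbit of a point $x\in V(k)$ is \emph{well-defined} if $f$ is defined at each of $x,f(x),f(f(x)),\ldots$.

\begin{theorem}[Amerik]\label{thm:orbits}
Let $f$ be a dominant rational self-map of an integral variety $V$ over $k$. If all well-defined orbits in $V(k)$ are finite, then some iterate of $f$ is the identity.
\end{theorem}

When $k$ is countable, it is not even clear that a well-defined orbit exists. Amerik \cite{Amerik} obtains one from a periodic point modulo $p$, supplied by Hrushovski's theorem on the graph of Frobenius \cite{Hrushovski}. Both Hrushovski's proof and the shorter one of Varshavsky \cite{Varshavsky} use $\ell$-adic cohomology and Deligne's purity theorem. We find the periodic point by linear algebra: if there were none, certain operators on a coordinate ring would all have trace zero, and we construct one whose trace is not zero.

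\begin{theorem}[{\cite[Main Result III]{JX}}]\label{thm:torsion}
For a non-uniruled proper integral variety $X$ over $k$, the group $\Bir(X)$ of birational self-maps is finite as soon as all its elements have finite order.
\end{theorem}

The proof in \cite{JX} passes to a quasi-minimal model. Such models are constructed by Prokhorov and Shramov \cite[\S4]{PS} from the work of Birkar-Cascini-Hacon-McKernan \cite{BCHM}. It then applies Javanpeykar's theorem on torsion automorphism groups \cite{JAut}. We stay on an arbitrary smooth projective model. Instead of contracting the divisors which birational self-maps can contract, we work modulo them, and a convexity argument shows that no control of degrees is lost. For this we need the following theorem \cite[Corollary~0.3]{BDPP} (see also \cite[\S11.4.C]{Laz}), which passes from $\mathbb C$ to $k$ by the Lefschetz principle.

\begin{theorem}[Boucksom-Demailly-P\u{a}un-Peternell]\label{thm:bdpp}
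If $X$ is a smooth projective non-uniruled integral variety over $k$, then $K_X$ is pseudo-effective. That is, for $H$ ample and $\varepsilon>0$ rational, $K_X+\varepsilon H$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor.
\end{theorem}

Apart from Theorem \ref{thm:bdpp}, we use only standard material, such as spreading out, resolution of singularities and the finite generation of the N\'eron-Severi group.

\subsection{Overview}
Sections \ref{section:finite} and \ref{section:orbits} prove Theorem \ref{thm:orbits}. Section \ref{section:bir} proves Theorem \ref{thm:torsion}, and Section \ref{section:main} deduces Theorem \ref{thm:main}. A reader who grants Amerik's theorem, as \cite{JX} does, needs only the last two sections. We do not treat the results of \cite{JX} on pseudo-bounded varieties.

Several ideas come from earlier work. The operators of Section \ref{section:finite} and their traces are modelled on Anderson's treatment of $L$-functions modulo $p$ \cite{Anderson}. Borisov and Sapir \cite{BS} proved Theorem \ref{thm:periodic} by elementary means for polynomial maps of affine space, and we borrow their device for removing multiplicities \cite[Lemma~3.5]{BS}. The application to periodic points appears in \cite{Fakhruddin}. Section \ref{section:orbits} follows Amerik's strategy, which builds on \cite{BGT}, with a Minkowski-type estimate in place of $p$-adic interpolation. Lemma \ref{lem:coefficient} is a form of the known fact that exceptional divisors lie in the negative part of the divisorial Zariski decomposition of the canonical class \cite{Nakayama}; compare \cite[\S4]{PS}. The use of Minkowski's lemma on a N\'eron-Severi lattice is as in \cite{PS,JAut}. The steps we have not seen elsewhere are Propositions \ref{prop:trace} and \ref{prop:bounded}.

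\begin{con}
Varieties are separated and of finite type over a field. A form is a homogeneous element of a graded ring. We write $\equiv$ for equality of divisor classes in $\NS(X)_\QQ$, and $\ord_PD$ for the coefficient of a prime divisor $P$ in $D$.
\end{con}

\section{Periodic points over finite fields}\label{section:finite}
In this section we show that a dominant rational self-map of a variety over $\FF_q$ has a periodic point (Theorem \ref{thm:periodic}). The letter $Q$ always denotes a positive power of $q$.

\subsection{A trace computation}
Let $A$ be an integral $\FF_q$-algebra generated by $x_1,\ldots,x_r$, and assume that $\FF_q$ is algebraically closed in the fraction field $L$ of $A$. Let $\sigma$ be an injective $\FF_q$-algebra endomorphism of $A$, and define the ideal
\[
I_Q=(\sigma(a)-a^Q \mid a\in A)\subset A .
\]
Let $A_n\subset A$ be the span of the monomials of degree at most $n$, and let $\deg a$ be the least $n\ge 0$ with $a\in A_n$. Fix $e$ such that $\deg\sigma(a)\le e\deg a$ for all $a$.

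A \emph{$Q$-map} is an additive map $\varphi\colon L\to L$ with $\varphi(A)\subset A$ and $\varphi(a^Qb)=a\varphi(b)$ for all $a,b\in L$. Such a map is $\FF_q$-linear. Every monomial is the $Q$-th power of a monomial times one of the finitely many monomials whose exponents are all less than $Q$. This has two consequences. First, any $L^Q$-linear map $L\to L^Q$, followed by the $Q$-th root, becomes a $Q$-map after multiplication by a suitable non-zero element of $A$. Second, for each $Q$-map $\varphi$ there is a constant $C_\varphi$ such that
\begin{equation}\label{eq:degree}
\deg\varphi(a)\le (\deg a)/Q+C_\varphi\qquad(a\in A).
\end{equation}

If a linear map $T\colon A\to A$ sends $A_n$ into $A_{n-1}$ for all large $n$, then its trace on $A_n$ is eventually constant, and we denote this value by $\tr T$. By \eqref{eq:degree}, for $Q>e$, a $Q$-map $\varphi$ and $h\in A$, this applies to
\[
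T_{\varphi,h}\colon s\mapsto\varphi(h\,\sigma(s)).
\]

\begin{lemma}\label{lem:vanishing}
If $Q>e$ and $h\in I_Q$, then $\tr T_{\varphi,h}=0$ for every $Q$-map $\varphi$.
\end{lemma}
\begin{proof}
By additivity, we may assume that $h=h'(\sigma(a)-a^Q)$. Putting $T=T_{\varphi,h'}$, we have $T_{\varphi,h}(s)=T(as)-aT(s)$. For large $n$, consider the linear maps
\[
a\colon A_n\to A_{n+\deg a},\qquad T\colon A_{n+\deg a}\to A_n .
\]
Their two compositions have the same trace. Hence $\tr(T\circ a)=\tr(a\circ T)$.
\end{proof}

\begin{lemma}\label{lem:independent}
If $b_1,\ldots,b_N\in L$ are linearly independent over $\FF_q$, then they are linearly independent over $L^Q$ for some $Q$.
\end{lemma}
\begin{proof}
Choose $Q_0$ for which the $L^{Q_0}$-span of the $b_i$ has the largest dimension, and say that $b_1,\ldots,b_t$ is a basis of it. For $Q\ge Q_0$ these elements stay independent over $L^Q$, so they are a basis of the $L^Q$-span as well. By uniqueness, the coordinates of each $b_i$ in this basis lie in $\bigcap_QL^Q$. An element of this intersection has no zeros or poles, so it lies in $\FF_q$. Thus $t=N$.
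\end{proof}

\begin{proposition}\label{prop:trace}
If $c\in A$ is non-zero, then $c\notin I_Q$ for all sufficiently large $Q$.
\end{proposition}
\begin{proof}
We construct a $Q$-map $\varphi$ with $\tr T_{\varphi,c}\neq0$; Lemma \ref{lem:vanishing} then concludes the proof.

Fix a non-zero $q$-map $\psi$, and note that $\psi\colon L\to L$ is surjective. Iterating \eqref{eq:degree}, we find an integer $C\ge0$ with
\[
\deg\psi^m(a)\le(\deg a)/q^m+C\qquad(a\in A,\ m\ge1).
\]
Put $n_0=r+C+1$, and let $s_1,\ldots,s_N$ be a basis of $A_{n_0}$. Since $\sigma$ is injective, Lemma \ref{lem:independent} shows that the $c\,\sigma(s_i)$ are linearly independent over some $L^{Q_0}$. Clearing denominators in the dual linear forms, we obtain a non-zero $w\in A$ and $Q_0$-maps $\varphi_1,\ldots,\varphi_N$ with
\[
\varphi_j(c\,\sigma(s_i))=\delta_{ij}w .
\]
By \eqref{eq:degree}, there is $C'>0$ with $\deg\varphi_j(c\,\sigma(s))\le C'(\deg s+1)$ for all $j$ and all $s\in A$.

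Now let $Q=Q_0q^m$, where $q^m>\max(e,C'(n_0+1))$. The map $\psi^m$ is non-zero, and the monomials with exponents less than $q^m$ span $L$ over $L^{q^m}$. So one such monomial $u$ satisfies $v:=\psi^m(uw)\ne0$. For any $j$, the formula $\varphi(b)=\psi^m(u\,\varphi_j(b))$ defines a $Q$-map. Put $T=T_{\varphi,c}$. Since $\deg u\le rq^m$, for $n\ge n_0$ and $s\in A_n$ we have
\[
\deg T(s)\le r+C+\frac{C'(n+1)}{q^m}<n_0-1+\frac{n+1}{n_0+1}\le n .
\]
Thus $\tr T$ can be computed on $A_{n_0}$, where $T(s_i)=\delta_{ij}v$. In particular $v\in A_{n_0}$, and $\tr T$ is the $s_j$-coordinate of $v$. As $v$ is non-zero and independent of $j$, this trace is non-zero for some $j$.
\end{proof}

\subsection{Meeting the graph of Frobenius}
We write $\Fr_Q$ for the map which raises coordinates to the $Q$-th power.

\begin{theorem}[Hrushovski]\label{thm:periodic}
Let $V$ be a geometrically integral affine variety over $\FF_q$, let $V'\subset V$ be a dense open, and let $f\colon V'\to V$ be a dominant morphism. Then $f(x)=\Fr_Q(x)$ for some $Q$ and some $x\in V'(\overline{\FF}_q)$. The orbit of $x$ is contained in $V'$, and $x$ is periodic.
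\end{theorem}
\begin{proof}
Let $A$ be the homogeneous coordinate ring of a projective closure of $V$ in $\PP^{r-1}$. Its fraction field $L$ is purely transcendental over $\FF_q(V)$, so $\FF_q$ is algebraically closed in $L$. Write $f=(P_1:\cdots:P_r)$ with forms $P_i\in A$ of the same positive degree. Since $f$ is dominant, $\sigma(x_i)=P_i$ defines an injective endomorphism of $A$.

Choose a non-zero form $g\in A$, divisible by some $P_i$, whose non-vanishing locus lies in $V'$. We claim that, for some $Q$, the element $g$ is not nilpotent modulo $I_Q$. Granting this, the Nullstellensatz gives a point $\xi$ of the affine cone with $g(\xi)\ne0$ and $P_i(\xi)=\xi_i^Q$ for all $i$. Its image $x\in V'$ satisfies $f(x)=\Fr_Q(x)$. As $V'$ and $f$ are defined over $\FF_q$, it follows that $f^j(x)=\Fr_Q^j(x)\in V'$ for all $j$, so $x$ is periodic.

Suppose that the claim fails. Let $d$ be the transcendence degree of $L$, and choose a non-zero polynomial $\Pi$ over $\FF_q$ with $\Pi(g,\sigma(g),\ldots,\sigma^d(g))=0$. By induction, $\sigma^j(g)$ is congruent to $g^{Q^j}$ modulo $I_Q$, so that
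\[
\Pi(g,g^Q,\ldots,g^{Q^d})\in I_Q .
\]
Let $Q>\deg\Pi$. By uniqueness of expansions in base $Q$, the polynomial $\Pi(t,t^Q,\ldots,t^{Q^d})$ is non-zero of degree less than $Q^{d+1}$. Write it as $t^\nu U(t)$ with $U(0)\neq0$. Since $g$ is nilpotent modulo $I_Q$, the element $U(g)$ is a unit modulo $I_Q$. Hence $I_Q$ contains $g^\nu$, and therefore also $g^{Q^{d+1}}$ and $\sigma^{d+1}(g)$. The last element is non-zero and independent of $Q$, which contradicts Proposition \ref{prop:trace}.
\end{proof}

\section{Self-maps with finite orbits}\label{section:orbits}
In this section we prove Theorem \ref{thm:orbits} by iterating $f$ on a $p$-adic ball above a periodic point.

\begin{lemma}\label{lem:ball}
Let $O$ be the ring of integers of a finite extension of $\QQ_p$. Let $h\in O[[y_1,\ldots,y_d]]^d$ be such that, modulo $p^2$, its constant term is zero and its linear part is the identity. Then $h$ preserves $B=(p^2O)^d$, and every point of $B$ with finite orbit is fixed.
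\end{lemma}
\begin{proof}
Clearly $h(B)\subset B$. Monomials of degree at least two are $|p|^2$-Lipschitz on $B$ for the maximum norm, so that
\begin{equation}\label{eq:lipschitz}
|h(y)-h(y')-(y-y')|\le|p|^2|y-y'|\qquad(y,y'\in B).
\end{equation}
Thus $h$ is an isometry, and by the ultrametric inequality all its iterates satisfy \eqref{eq:lipschitz}. As $h$ is injective, a point $y$ with finite orbit is periodic. If $y$ is not fixed, then after replacing $h$ by an iterate we may assume that its period is a prime $\ell$. Put $\delta=h(y)-y\ne0$. By \eqref{eq:lipschitz} for $h^i$, we have $|h^{i+1}(y)-h^i(y)-\delta|\le|p|^2|\delta|$. Summing over $0\le i<\ell$ gives $|\ell|\le|p|^2$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
The hypothesis is inherited by dense opens of $V$. So we may assume that $V$ is affine, that there is an \'etale morphism $z\colon V\to\mathbb A^d$, and that $f$ is an \'etale morphism $V'\to V$ on a dense open $V'$. Spread these data out over a finitely generated subring $R\subset k$, in such a way that $z$ and $f$ remain \'etale and all fibres of $V$ and $V'$ are geometrically integral.

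Let $k_0\subset k$ be the algebraic closure of the fraction field of $R$. By Noether normalization, some $R[1/N]$ is finite over a polynomial ring $\ZZ[1/N][t_1,\ldots,t_s]$. Take a prime $p\nmid N$, send the $t_i$ to algebraically independent elements of $\ZZ_p$, and extend this to an embedding $k_0\subset\overline{\QQ}_p$. Then $R$ lies in the ring of integers $O$ of a finite extension of $\QQ_p$.

On the special fibre over $O$, the map $f$ is \'etale and hence dominant. Theorem \ref{thm:periodic} gives a periodic point $\bar x$ whose orbit lies in $V'$. Enlarging $O$, we may assume that $\bar x$ is rational over the residue field. Every point of $V(O)$ above $\bar x$ has a well-defined orbit, contained in $V'(O)$.

Let $\zeta\in O^d$ lift $z(\bar x)$, with each coordinate zero or a root of unity, and put $y=z-\zeta$. Since $z$ is \'etale, the completed local ring of $V_O$ at $\bar x$ is $O[[y]]$; let $\mm$ be its maximal ideal. An iterate of $f$ which fixes $\bar x$ is \'etale there, so it induces an automorphism of $O[[y]]$. Choose $j$ with $\mm^j\subset(p^2)+(y)^2$. As $O[[y]]/\mm^j$ is finite, a further iterate $h$ acts trivially on it. In the coordinates $y$, this $h$ satisfies the hypotheses of Lemma \ref{lem:ball}.

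Consider the points above $\bar x$ with $y\in(p^2\ZZ)^d$. Their $z$-coordinates are algebraic over $\QQ$, so they belong to $V(k_0)\subset V(k)$. They are Zariski dense in $V$, because their images are dense in $\mathbb A^d$. Their orbits are finite by hypothesis, so $h$ fixes them by Lemma \ref{lem:ball}. We conclude that $h$ is the identity.
\end{proof}

\section{Torsion groups of birational self-maps}\label{section:bir}
In this section we prove Theorem \ref{thm:torsion}. Let $X\subset\PP^n$ be a smooth projective non-uniruled integral variety over $k$ of dimension $d\ge1$. Let $H$ be a hyperplane section, and put $\deg D=D\cdot H^{d-1}$.

\subsection{Contractible divisors}
Call a prime divisor on $X$ \emph{contractible} if some element of $\Bir(X)$ sends its generic point to a point of codimension at least two, and \emph{stable} otherwise. For $g\in\Bir(X)$, choose a smooth projective variety $Y$ and birational morphisms $\alpha,\beta\colon Y\to X$ with $\beta=g\circ\alpha$, and put $g^*D=\alpha_*\beta^*D$.

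\begin{lemma}\label{lem:coefficient}
Let $E$ be contractible. For all sufficiently small rational $\varepsilon>0$, every effective $\QQ$-divisor $D\equiv K_X+\varepsilon H$ satisfies $\ord_ED\ge1/2$.
\end{lemma}
\begin{proof}
Let $g$ contract $E$. Then the strict transform $E'\subset Y$ of $E$ under $\alpha$ is $\beta$-exceptional. For a $\QQ$-divisor $Z$ on $Y$, put
\[
\mu(Z)=\ord_{E'}(Z-\beta^*\beta_*Z).
\]
This linear form vanishes on pull-backs by $\beta$, which include all principal divisors. Since $\Pic^0(Y)=\beta^*\Pic^0(X)$, it factors over $\NS(Y)_\QQ$. We have $\mu(K_Y)\ge1$ because $X$ is smooth, and $\mu(Z)\le\ord_{E'}Z$ whenever $Z$ is effective.

Write $K_Y=\alpha^*K_X+F$ with $F$ effective and $\alpha$-exceptional. The divisor $Z=\alpha^*D+F$ is effective, and $Z\equiv K_Y+\varepsilon\alpha^*H$. Therefore
\[
\ord_ED=\ord_{E'}Z\ge\mu(Z)\ge1+\varepsilon\mu(\alpha^*H),
\]
and the right-hand side is at least $1/2$ for small $\varepsilon$.
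\end{proof}

\begin{lemma}\label{lem:convex}
There are only finitely many contractible divisors. Moreover, for some rational $\varepsilon>0$, every $\QQ$-divisor $D\equiv K_X+\varepsilon H$ with non-negative coefficients along all stable divisors is effective.
\end{lemma}
\begin{proof}
Given $m$ contractible divisors, take $\varepsilon\le1$ so small that Lemma \ref{lem:coefficient} applies to each. Theorem \ref{thm:bdpp} gives an effective $D_0\equiv K_X+\varepsilon H$, and then $m/2\le\deg D_0\le\deg(K_X+H)$. This proves finiteness.

Now choose $\varepsilon$ and $D_0$ in this way for all the contractible divisors at once. If $D$ is not effective, let $t\in[0,1)$ be the largest number for which $(1-t)D_0+tD$ is effective. Then $t$ is rational. Some coefficient vanishes at $t$ and is negative afterwards, so it belongs to a contractible divisor. This contradicts Lemma \ref{lem:coefficient}.
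\end{proof}

\subsection{Bounding degrees}
A birational self-map $g$ is an isomorphism at the generic point of each stable divisor $P$. It follows that $\Bir(X)$ permutes the stable divisors, and that
\[
\ord_Pg^*D=\ord_{g(P)}D .
\]
Thus the maps $g^*$ define a right action of $\Bir(X)$ on the group of divisors modulo the contractible ones. They preserve algebraic equivalence. Hence $\Bir(X)$ acts on the lattice
\[
\Lambda=\bigl(\NS(X)/\langle\text{contractible divisors}\rangle\bigr)/\text{torsion}.
\]

\begin{proposition}\label{prop:bounded}
There is an integer $b$ such that every $g\in\Bir(X)$ acting trivially on $\Lambda$ is given by $n+1$ sections of $\OO_X(b)$.
\end{proposition}
\begin{proof}
Take $\varepsilon$ as in Lemma \ref{lem:convex} and, by Theorem \ref{thm:bdpp}, an effective $D_1\equiv K_X+\frac\varepsilon2H$. Let $g$ act trivially on $\Lambda$, and put $M=g^*H'$ for a general hyperplane section $H'$. This is a general member of the linear system defining $g$. That system has no fixed component, so all components of $M$ are stable.

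Since $g$ acts trivially on $\Lambda$, there is a $\QQ$-divisor $E$ supported on the contractible divisors with
\[
D:=g^*D_1+\tfrac\varepsilon2M+E\equiv K_X+\varepsilon H .
\]
Along stable divisors, the coefficients of $D$ are at least those of $\frac\varepsilon2M$. By Lemma \ref{lem:convex}, the others are non-negative. Thus $D\ge\frac\varepsilon2M$, and
\[
\deg M\le b:=\left\lceil\tfrac2\varepsilon\deg(K_X+\varepsilon H)\right\rceil .
\]
Finally, let $\pi\colon X\to\PP^d$ be a finite linear projection. Then $\pi_*M$ has degree $\deg M$, and $\pi^*\pi_*M\ge M$. So $\OO_X(M)$ embeds into $\OO_X(b)$, which gives the required sections.
\end{proof}

\begin{lemma}\label{lem:families}
Assume that $\Bir(X)$ is torsion. For each $b$, only finitely many elements of $\Bir(X)$ are given by $n+1$ sections of $\OO_X(b)$.
\end{lemma}
\begin{proof}
Suppose that there are infinitely many, and choose one tuple of sections for each. These tuples form an infinite subset $\Sigma$ of the affine space $H^0(X,\OO_X(b))^{n+1}$. Let $S$ be a positive-dimensional irreducible component of its closure. As $\Sigma\cap S$ is dense in $S$, the formula $(x,t)\mapsto(t(x),t)$ defines a dominant rational self-map $\Phi$ of $X\times S$. Its degree equals its degree on a general fibre over $S$, which is one because $\Sigma\cap S$ is dense.

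After shrinking $S$, the map $\Phi$ is thus an isomorphism between two opens which meet every fibre. It induces an element $g_t\in\Bir(X)$ for each $t\in S(k)$. Fix $t_0\in S(k)$ and put $\Psi=(g_{t_0}^{-1}\times\mathrm{id})\circ\Phi$. Each $g_{t_0}^{-1}g_t$ has finite order, so all well-defined orbits of $\Psi$ are finite. By Theorem \ref{thm:orbits}, $\Psi$ has finite order.

Let $(\OO,\mm)$ be the local ring of $X\times S$ at the generic point of $X\times\{t_0\}$. Then $\Psi$ acts on $\OO$. It acts trivially on $\OO/\mm$, and it fixes the functions coming from $S$, among which are generators of $\mm$. So it acts trivially on each $\mm^j/\mm^{j+1}$, and hence unipotently on each $\OO/\mm^j$. In characteristic zero, a unipotent map of finite order is trivial. Since $\bigcap_j\mm^j=0$, we get $\Psi=\mathrm{id}$. Thus all the $g_t$ coincide, although $\Sigma\cap S$ is infinite. This is a contradiction.
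\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
We may assume that $X$ is smooth and projective of positive dimension. The kernel of $\GL(\Lambda)\to\GL(\Lambda/4\Lambda)$ is torsion-free; this is Minkowski's lemma, and also the linear case of Lemma \ref{lem:ball}. Therefore the torsion group $\Bir(X)$ acts on $\Lambda$ through a finite quotient. The kernel of the action is finite by Proposition \ref{prop:bounded} and Lemma \ref{lem:families}.
\end{proof}

\section{Self-maps of pseudo-Mordellic varieties}\label{section:main}
We now combine Theorems \ref{thm:orbits} and \ref{thm:torsion}, in the same way as \cite{JX}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta\subsetneq X$ be as in the definition of a pseudo-Mordellic variety, and put $U=X\setminus\Delta$. Regard a dominant rational self-map $f$ of $X$ as a rational self-map of $U$, and let $x\in U(k)$ have a well-defined orbit in $U$. There is a finitely generated subfield $K\subset k$ over which $X$, $\Delta$, $f$, its domain and $x$ are all defined. The orbit of $x$ consists of $K$-points outside $\Delta$, so it is finite. By Theorem \ref{thm:orbits}, $f$ has finite order. Hence every dominant rational self-map of $X$ is birational, and $\Bir(X)$ is torsion.

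If $X$ were uniruled, there would be a non-constant morphism $\PP^1\to X$ whose image meets $U$. It would be defined over a finitely generated field $K$, and would give infinitely many $K$-points outside $\Delta$. So $X$ is not uniruled, and $\Bir(X)$ is finite by Theorem \ref{thm:torsion}.
\end{proof}

\end{document}
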